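\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\sect}[1]{\par\vspace{3ex}\noindent{\bf #1}\par\nopagebreak
                      \vspace{2ex}\noindent\ignorespaces}

\begin{document}

\begin{center}
{\Large\bf CAUSTICS, GRAVITATIONAL MEMORY}\\[2ex]
{\Large\bf AND THE SCALE OF SYMMETRY BREAKING}\\[4ex]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{5ex}

\noindent
{\small {\bf Abstract}\\
A boundary between two vacua of a Goldstone field travels with a plane
gravitational wave. For waves of constant curvature, matching the flat regions
on the two sides is known to quantize the symmetry breaking scale. The matching
problem is solved here for every profile of the Goldstone field, allowing
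gravitational waves of arbitrary shape and polarization. The admissible scales
fill an interval, whose end point is a Sturm--Liouville eigenvalue labelled by
the number of caustics. This follows from a necessary and sufficient condition
for a wave with at least one caustic to leave a prescribed displacement and
velocity memory. It is also shown that every symplectic scattering of test
masses can be produced. In particular there are smooth curved vacuum waves
without any memory, and their least number of caustics is two.}

\sect{1.\ Goldstone fields and moving domain boundaries}
A complex scalar field with the Lagrangian
\be
{\cal L} = -g^{\mu\nu}\partial_\mu\varphi^*\partial_\nu\varphi
           -\frac{\lambda}{4}\left(\varphi^*\varphi-\mu^2\right)^2
\ee
has a circle of vacua $\varphi=\mu e^{i\theta}$. Van Holten \cite{vH} found that
domains with different $\theta$ can be separated by a flat boundary moving at the
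speed of light, whose gravitational field is a plane wave \cite{BPR}. The general
metric of this kind is
\be
ds^2=-dU\,dV+d\xi^Td\xi-\xi^TK(U)\,\xi\;dU^2 ,
\label{metric}
\ee
where $\xi$ has two components and $K$ is a symmetric matrix. Every function of
$U$ solves the wave equation in this metric. Hence $\varphi=\mu e^{i\theta(U)}$
solves the scalar field equation exactly, and the Einstein equations reduce to
$\tr K=16\pi G\mu^2\theta'^2$. Omitting unit matrices, we write
\be
K=q+W,\qquad q=8\pi G\mu^2\theta'^2,\qquad \tr W=0 .
\label{einstein}
\ee
We take $\theta$ continuous, piecewise smooth, and constant for $U\le0$ and
$U\ge L$. The Weyl curvature $W$ vanishes outside this slab and is otherwise
free. The bounds below hold for all bounded, piecewise continuous $W$. When we
say that a {\em smooth wave} exists, we mean a $C^\infty$ function $W$ with compact
support in $0<U<L$.

A freely falling particle crossing the boundary obeys
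\be
\xi''=-K\xi,\qquad V=V_0+V_1U+\xi^T\xi' ,
\label{geo}
\ee
with constants $V_0,V_1$. The map from $(\xi,\xi')$ at $U=0$ to $(\xi,\xi')$ at
$U=L$ is a matrix $M\in Sp(4,\mathbb R)$. A twist-free bundle of orbits
$\xi=E(U)y$ is described by
\be
E''=-KE,\qquad E(0)=1,\qquad E'(0)=S_0 ,
\label{bundle}
\ee
with $S_0$ symmetric. Then $E^TE'$ is symmetric for all $U$, and in the comoving
co-ordinates $y$ and $v=V-y^TE^TE'y$ the metric reads $-dU\,dv+dy^TE^TE\,dy$.

In \cite{vH} space-time is compactified by identifying the two Minkowski regions
in the co-ordinates of the bundle at rest, $S_0=0$. The matching condition is
\be
E(L)=1,\qquad E'(L)=0,\qquad \theta(L)-\theta(0)=2\pi l .
\label{match}
\ee
For constant $\theta'$ and constant $K$ it gives the quantization rule
\be
16\pi G\mu^2=\frac{n^2+m^2}{l^2},
\label{old}
\ee
where $n,m\ge0$ count the oscillations in the two transverse directions.

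Similar rules have since appeared in the theory of gravitational memory. Within
the families of vacuum profiles that have been studied, particles return to rest
only at special amplitudes \cite{ZH,BU}. The recent exact solutions of
\cite{BEHMZ} achieve this in both directions, with $E(L)$ in a discrete set of
diagonal matrices. The general memory is equivalent to the matrix $M$
\cite{FGHN,HMOS}. Ref.\ \cite{HMOS} asks which memories are possible, and derives
the symplectic constraints. Here we fix the matter profile $q$ and determine what
can be obtained by varying $W$.

\sect{2.\ Caustics and the focusing bound}
Suppose the bundle (\ref{bundle}) leaves the boundary with
\be
E(L)=A,\qquad E'(L)=S_1A ,
\label{out}
\ee
where $A$ is invertible and $S_1$ symmetric. We put $h_0=\frac12\tr S_0$ and
$h_1=\frac12\tr S_1$. On its way the bundle may pass through caustics
\cite{Pen}, where $\det E=0$. A caustic is simple or double according as
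$d=\dim\ker E$ equals 1 or 2. Let $N$ be the number of caustics in $0<U<L$,
{\em counted with this multiplicity}. The solutions (\ref{old}) have $N=2(n+m)$.

The behaviour near a caustic $U_*$ is standard. If $Ey_1=0$ and $E'y_1=Ey_2$ at
$U_*$, the symmetry of $E^TE'$ gives $|Ey_2|^2=y_2^TE'^TEy_1=0$. Thus $E'y_1=0$,
and so $y_1=0$. Choose a basis in which $d$ columns of $E$ vanish at $U_*$.
Dividing these columns by $U-U_*$ then leaves a Lipschitz matrix which is
invertible near $U_*$. Therefore caustics are isolated, $\det E$ vanishes to
order $d$, and
\be
(-1)^N\det A>0 .
\label{parity}
\ee

Between caustics we split $S=E'E^{-1}=h+\Sigma$ into expansion and shear, with
$\tr\Sigma=0$ and $\Sigma^2=s^2$. The trace of $S'=-S^2-K$ is the Raychaudhuri
equation
\be
h'=-h^2-s^2-q .
\ee
Near a caustic $2h=(\ln|\det E|)'=d/(U-U_*)+O(1)$. Let $\arccot$ take values in
$(0,\pi)$, and define the Pr\"ufer angle $\phi=j\pi+\arccot h$, where $j$ is the
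number of distinct caustics already passed. This angle is continuous, and between
caustics
\be
\phi'=\cos^2\phi+(q+s^2)\sin^2\phi .
\ee
We compare it with the angle $\chi$ determined by the matter alone:
\be
\chi'=\cos^2\chi+q\sin^2\chi,\qquad \chi(0)=\arccot h_0 .
\label{chi}
\ee
Here $\cot\chi=f'/f$, where $f''+qf=0$, $f(0)=1$, $f'(0)=h_0$, and $\chi=j\pi$ at
the $j$-th zero of $f$.

The difference satisfies $(\phi-\chi)'=k\,(\phi-\chi)+s^2\sin^2\phi$ with a
bounded function $k(U)$. Hence $e^{-\int k}(\phi-\chi)$ is non-decreasing. If there
are $N'\le N$ distinct caustics, it follows that
\be
\chi(L)\le\phi(L)=N'\pi+\arccot h_1 ,
\label{weak}
\ee
with equality only if $s$ vanishes identically. In that case $E$ is a multiple of
the unit matrix up to the first caustic, which is therefore double, so that
$N'<N$. For $N\ge1$ we conclude that
\be
\chi(L)<N\pi+\arccot h_1 .
\label{bound}
\ee
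This condition does not depend on the unit of length. It says that $f$ either has
fewer than $N$ zeros in $(0,L)$, or has exactly $N$, with $f(L)\neq0$ and
$f'(L)/f(L)>h_1$.

This is the classical comparison argument, and it looks wasteful. Equality in
(\ref{weak}) requires zero shear, and then every caustic counts twice. We shall
see that (\ref{parity}) and (\ref{bound}) are nevertheless sufficient. The reason
is that the shear can be confined to small neighbourhoods of the caustics, where
the weight $\sin^2\phi$ is small.

\sect{3.\ Impulsive waves}
Assume (\ref{parity}) and (\ref{bound}), with $N\ge1$. We first solve
(\ref{out}) with an auxiliary profile
\be
K_0=q+c+\sum_i\Lambda_i\,\delta(U-U_i),\qquad c\ge0,\qquad\tr\Lambda_i\ge0 ,
\label{lens}
\ee
where $c$ is a constant and the finitely many $U_i$ lie in $[0,L]$. Each impulse
acts as a thin lens: $\xi'\to\xi'-\Lambda_i\xi$, or $S\to S-\Lambda_i$. The excess
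of $\tr K_0$ over $2q$ will be removed in section 4.

Put $p=q+c$, and let $\chi_p$ solve (\ref{chi}) with $p$ in place of $q$. The
value $\chi_p(L)$ is continuous in $c$ and tends to infinity with it. By
(\ref{bound}) we can therefore choose $c\ge0$ such that
\be
N\pi<\chi_p(L)<N\pi+\arccot h_1 .
\label{choice}
\ee
Let $f_1,f_2$ solve $f''+pf=0$ with initial values $(f,f')=(1,h_0)$ and $(0,-1)$.
As is customary in beam optics \cite{CS}, we write
\be
f_1=w\sin\tau,\qquad f_2=w\cos\tau,\qquad w>0,\qquad\tau(0)=\pi/2 .
\ee
The Wronskian gives $w^2\tau'=1$, and (\ref{choice}) places $\tau_L=\tau(L)$
strictly between $N\pi$ and $(N+1)\pi$. Put $E=w\tilde E$ and denote $d/d\tau$ by
a dot. Between lenses
\be
\ddot{\tilde E}=-\tilde E,\qquad S=\frac{w'}{w}+\frac{\tilde S}{w^2},\qquad
\tilde S=\dot{\tilde E}\tilde E^{-1}.
\ee

We need two kinds of solution, each with a constant invertible matrix $C$. The
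{\em round} ones are
\be
\tilde E=C\sin\psi,\qquad\dot\psi=1,\qquad\tilde S=\cot\psi .
\label{round}
\ee
The {\em astigmatic} ones depend on a polarization, that is, a traceless symmetric
matrix $e$ with $e^2=1$. With $x=\psi-j\pi$ for an integer $j$, they are
\be
\tilde E=\left(\frac{1+e}{2}\sin\frac x2+\frac{1-e}{2}\cos\frac x2\right)C,
\qquad\dot\psi=2,\qquad\tilde S=\cot\psi+\frac{e}{\sin x}.
\label{astig}
\ee
At $x=0$ the first kind has a double caustic and the second a simple one. At given
$\psi$ all these solutions have the same $\tr\tilde S$. Wherever $\sin\psi\ne0$, a
{\em traceless} lens therefore switches from one kind to the other, or changes
$e$, with $\psi$ and $\tilde E$ continuous.

Between two values $x_a,x_b\in(-\pi,\pi)$ of the same sign, the solution
(\ref{astig}) is multiplied from the left by
\be
\sqrt{\frac{\sin x_b}{\sin x_a}}\;
\exp\left[\left(\ell(x_b)-\ell(x_a)\right)e\right],\qquad
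\ell(x)=\frac12\ln\left|\tan\frac x2\right| .
\label{factor}
\ee
The polarizations generate the Lie algebra of $SL(2,\mathbb R)$, and $-e$ is a
polarization along with $e$. Every $\Gamma_0\in SL(2,\mathbb R)$ is thus a finite
product of factors $\exp(\ell_ke_k)$ with $\ell_k>0$. The total length
$\sum\ell_k$ can be raised to any larger value by inserting a factor and its
inverse. Since $\ell(x)$ diverges at $x=0$, any length is available arbitrarily
close to a caustic.

Now let a round solution with amplitude $C_{j-1}$ approach $\psi=j\pi$. For
$0<\eta<\alpha,\beta<\pi/2$ we take it through the caustic in three stages.
\begin{enumerate}
\item[(i)] On $-\alpha\le x\le-\eta$ it is astigmatic, with the polarizations
chosen so that the total factor is $\sqrt{\sin\eta/\sin\alpha}\;\Gamma_0$. For any
given $\Gamma_0$ this is possible once $\eta$ is small enough.
\item[(ii)] On $-\eta\le x\le\eta$ it is either astigmatic with
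$e=\sigma_3=\diag(1,-1)$, or round. The factor is $-D$, where $D=\sigma_3$ for the
simple caustic and $D=1$ for the double one.
\item[(iii)] On $\eta\le x\le\beta$ it is astigmatic, with opposite polarizations
over equal lengths. The factor is $\sqrt{\sin\beta/\sin\eta}$.
\end{enumerate}
At $x=\beta$ we return to a round solution. Its amplitude is
\be
C_j=\Gamma\,C_{j-1},\qquad
\Gamma=\sqrt{\frac{\sin\alpha}{\sin\beta}}\;D\,\Gamma_0 .
\ee
Meanwhile $\psi-\tau$ has increased by
\be
\Delta=\tfrac12(\alpha+\beta)\quad\mbox{(simple)},\qquad
\Delta=\tfrac12(\alpha+\beta)-\eta\quad\mbox{(double)} .
\label{gain}
\ee

The essential point is that $\Delta\in(0,\pi/6)$ and $\Gamma$ can be prescribed
independently, provided $\det\Gamma<0$ for a simple caustic and $\det\Gamma>0$ for
a double one. Indeed, at fixed $\alpha+\beta<\pi/2$ the ratio
$\sin\alpha/\sin\beta$ increases from 0 to $\infty$ with $\alpha$. Equation
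(\ref{gain}) and $\sin\alpha/\sin\beta=|\det\Gamma|$ thus determine $\alpha$ and
$\beta$, and both have positive limits as $\eta\to0$. The matrix
$\Gamma_0=D\Gamma/\sqrt{|\det\Gamma|}$ does not depend on $\eta$. For small $\eta$
stage (i) can therefore be carried out, and $\alpha+\beta<3\Delta$.

We now assemble the boundary. A traceless lens at $U=0$ turns $S_0$ into $h_0$.
The bundle is then round, with $C_0=1$ and $\psi=\tau$. By (\ref{choice}) we can fix
$\Delta\in(0,\pi/6)$ so small that
\be
N\pi+3\Delta<\tau_L,\qquad \tau_L+N\Delta<(N+1)\pi,\qquad
h_L\equiv\frac{w'(L)}{w(L)}+\frac{\cot(\tau_L+N\Delta)}{w(L)^2}>h_1 ,
\ee
since $h_L$ tends to $\cot\chi_p(L)>h_1$ as $\Delta\to0$. Take $N$ simple passages
with this $\Delta$, and with any amplitudes such that
\be
(-1)^j\det C_j>0,\qquad C_N=\frac{A}{w(L)\sin(\tau_L+N\Delta)} .
\label{amps}
\ee
These requirements are compatible by (\ref{parity}). The passages are disjoint and
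lie inside the boundary, and there are no other caustics. The bundle reaches $U=L$
with $E=A$ and $S=h_L$. A last lens $\Lambda=h_L-S_1$, which has positive trace,
gives exactly (\ref{out}).

\sect{4.\ Smooth waves}
Next we replace $K_0$ by a smooth wave obeying (\ref{einstein}), with exactly the
same $M$ and the same $N$. We use only (\ref{lens}) and two further properties.
\begin{enumerate}
\item[(a)] Two consecutive lenses inside the boundary are traceless and non-zero,
and their distance in $\tau$ is less than $\pi$. The first two non-zero lenses of
any passage will do.
\item[(b)] At each lens $E$ is either invertible or zero. The second possibility
is needed in section 6.
\end{enumerate}

First we show that traceless perturbations move $M$ in all ten directions. The
method is that used for unconstrained curvature perturbations of geodesic flows in
\cite{Laz}. Let $M(U)$ be the transfer matrix of $K_0$ up to $U$, and $X(U)$ its
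upper two rows. Variation of constants gives
\be
M^{-1}\delta M=J\int_0^LX^T\,\delta W\,X\,dU,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\ee
Suppose these integrals, taken over all smooth waves $\delta W$, do not span the
symmetric $4\times4$ matrices. Then a symmetric $\Xi\ne0$ is orthogonal to all of
them. In
\be
M(U)\,\Xi\,M(U)^T=\begin{pmatrix}Q&R\\R^T&Y\end{pmatrix}
\ee
the block $Q=X\Xi X^T$ must then be a multiple $\rho(U)$ of the unit matrix.
Between lenses $Q'=R+R^T$ and $R'=Y-pQ$. Hence $R=\frac12\rho'+\nu\epsilon$, with
$\nu$ a number and $\epsilon$ the antisymmetric unit matrix, and the symmetric
matrix $Y$ is a multiple of the unit matrix too. Across a lens
\be
R\to R-\rho\Lambda,\qquad Y\to Y-\Lambda R-R^T\Lambda+\rho\Lambda^2 .
\ee
Let $\Lambda\ne0$ be an interior traceless lens. It is invertible and anticommutes
with $\epsilon$. The jump in $R$ forces $\rho=0$. The jump in $Y$ is then
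$-2\Lambda R$, which is traceless and must therefore vanish, so $R=0$. At the first
lens of (a), situated at $\tau_a$, only $Y$ survives, and $Y\ne0$ because
$\Xi\ne0$. Up to the next lens $\rho$ is then a non-zero multiple of
$w^2\sin^2(\tau-\tau_a)$. It cannot vanish at the second lens of (a), which is a
contradiction.

Consequently there are smooth waves $W_1,\dots,W_{10}$ such that the transfer
matrices of $K_0+W_t$, with $W_t=\sum t_aW_a$, fill a neighbourhood of $M$ in
$Sp(4,\mathbb R)$. We use $t$ as co-ordinate on this neighbourhood, and fix a small
closed ball $|t|\le t_0$ inside it.

Secondly we smear the lenses. Take smooth functions $\zeta,\zeta_i$ with disjoint
compact supports in $(0,L)$. Let $\int\zeta_i^2\,dU=1$, with the support of
$\zeta_i$ shrinking to $U_i$, and let $0\le\zeta\le1$ tend to 1 almost everywhere.
Put
\be
a=\sqrt c\;\zeta+\sum_i\sqrt{\tfrac12\tr\Lambda_i}\;\zeta_i,\qquad
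W_0=\sum_i\left(\Lambda_i-\tfrac12\tr\Lambda_i\right)\zeta_i^2 .
\ee
The profile $K_1=q+a^2+W_0$ stays bounded in $L^1$, so $\xi$ and $\xi'$ stay bounded
by Gronwall's inequality. Across the support of $\zeta_i$ the change in $\xi$ then
tends to zero, and that in $\xi'$ to $-\Lambda_i\xi$. Thus the transfer matrix of
$K_1+W_t$ tends to that of $K_0+W_t$, uniformly for $|t|\le t_0$.

Thirdly we replace the fictitious energy density $a^2$ by that of a short
gravitational wave, following the idea of Isaacson and Burnett \cite{IB}. Take
\be
W=W_0+W_t+r'\sigma_3,\qquad r=\sqrt2\,a\sin\kappa U .
\label{final}
\ee
This is a smooth wave, so $K=q+W$ solves the Einstein equations exactly. In terms
of $P=\xi'+r\sigma_3\xi$, which equals $\xi'$ at both ends, the orbits obey
\be
\xi'=P-r\sigma_3\xi,\qquad
P'=r\sigma_3P-\left(K_1+W_t-a^2\cos2\kappa U\right)\xi .
\label{fast}
\ee
The oscillating coefficients are bounded, and their integrals are $O(1/\kappa)$.
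One partial integration and Gronwall's inequality show that the solutions differ
from those for $K_1+W_t$ by $O(1/\kappa)$, uniformly in $U$ and $t$.

Let $\Phi(t)$ be the co-ordinate of the transfer matrix of (\ref{final}). It is
continuous in $t$. Choosing first the smearing narrow and then $\kappa$ large, we
obtain $|t-\Phi(t)|\le t_0$ on the ball. By Brouwer's theorem the map
$t\mapsto t-\Phi(t)$ has a fixed point. There $\Phi(t)=0$, so the transfer matrix
is exactly $M$.

It remains to count the caustics, for which we use the following theorem
\cite{Arn}. Consider a Lagrangian plane $\{(Ey,Py)\}$ moving under a quadratic
Hamiltonian which is positive definite in the momenta. On an interval with $E$
invertible at the ends, the number of caustics, with multiplicity, equals the
Maslov index of the path. This index is unchanged by deformations which keep $E$
invertible at the ends. The system (\ref{fast}) is of the required type.

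Surround each caustic of $K_0$ by a short closed interval containing no lens,
except possibly one at the caustic itself. By (b) such a lens causes no jump in
$E'$. If $t_0$ was chosen small and the two approximations are close enough, the
pair $(E,P)$ of the smooth wave is uniformly close on these intervals to the pair
$(E,E')$ of $K_0$. The two paths then have the same index. Outside the intervals
the matrices $E$ are uniformly close, so no new caustics appear.

Together with section 2 this establishes our main result.

\medskip\noindent
{\em Let $q$, symmetric matrices $S_0,S_1$, an invertible matrix $A$ and an integer
$N\ge1$ be given. A smooth wave taking the bundle (\ref{bundle}) to the state
(\ref{out}) through exactly $N$ caustics exists if and only if}
\be
(-1)^N\det A>0\qquad\mbox{\em and}\qquad \chi(L)<N\pi+\arccot h_1 .
\label{main}
\ee

\sect{5.\ Compactification and the spectrum of the symmetry breaking scale}
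The matching condition (\ref{match}) is the case $S_0=S_1=0$, $A=1$. Fix any
non-constant profile $\theta(U)$ with winding number $l$, and let
$0=\gamma_0<\gamma_1<\gamma_2<\dots$ be the eigenvalues of
\be
-f''=\gamma\,\theta'^2f,\qquad f'(0)=f'(L)=0 .
\ee
By Sturm's theory $\chi(L)$ increases strictly and without bound with
$8\pi G\mu^2$, and equals $(N+\frac12)\pi$ at $\gamma_N$. For $\mu>0$ the value
$N=0$ is excluded by (\ref{weak}). Therefore {\em the two Minkowski regions can be
matched across $N$ caustics if and only if $N$ is even and}
\be
8\pi G\mu^2<\gamma_N .
\label{spectrum}
\ee
For the constant gradient $\theta'=2\pi l/L$ considered in \cite{vH} we have
$\gamma_N=N^2/4l^2$. With $M_{Pl}^2=1/G$ the complete spectrum is
\be
0<\mu^2<\frac{N^2}{2l^2}\,\frac{M_{Pl}^2}{16\pi},\qquad N=2,4,6,\dots
\label{new}
\ee
The discrete values (\ref{old}) obey $n^2+m^2\le N^2/4$, so they all lie in the
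lower half of this interval. Every $\mu>0$ admits the identification, and the least
number of caustics is the smallest even integer exceeding
$|l|\,\mu\sqrt{32\pi G}$. In particular, two caustics suffice precisely when
$|l|\mu$ is below the reduced Planck mass $1/\sqrt{8\pi G}$.

The approach to the end of (\ref{new}) can be seen in closed form. Let
$\omega^2=q$ and $0<\alpha<\pi/2$, and take the impulsive wave
\be
W=\frac{\omega\,\sigma_3}{\sin\alpha}\sum_{j=1}^N\sum_\pm\delta(U-U_j^\pm),\qquad
\omega U_j^\pm=\left(j-\tfrac12\right)(\pi-\alpha)\pm\frac\alpha2 .
\ee
The bundle at rest reaches the first lens with $S=-\omega\cot\alpha$. It then
follows (\ref{astig}) with $e=\sigma_3$ from $x=-\alpha$ to $x=\alpha$, and leaves
the second lens with $S=\omega\cot\alpha$. At $\omega U=\pi-\alpha$ it is again at
rest, with $E=-\sigma_3$. For even $N$ the matching condition holds when
$\omega L=N(\pi-\alpha)$, that is
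\be
16\pi G\mu^2=\frac{N^2}{2l^2}\left(1-\frac\alpha\pi\right)^2 .
\ee

\sect{6.\ Scattering of test masses}
In vacuum, with $S_0=0$, the angle $\chi$ stays at $\pi/2$ and (\ref{bound}) holds
for every $N\ge1$. Test masses initially at rest can therefore be left with any
invertible displacement $A$ and any symmetric velocity gradient $S_1$. One caustic
suffices if $\det A<0$, and two if $\det A>0$. For pure displacement, $S_1=0$,
these numbers are minimal for a curved wave. Indeed, $N=0$ gives equality in
(\ref{weak}), so that $S=0$ and $W=0$.

A single bundle fixes seven of the ten parameters of $M$. We now show that two more
caustics give control of the other three. Assume (\ref{main}) with $N\ge2$, and
repeat the construction of section 3 with the first two passages double. We keep
(\ref{amps}) for $j\ge2$ and choose
\be
C_1=\diag(2,1)\,C_2 .
\label{c1}
\ee
Then $C_0$, $C_1$ and $C_2$ have positive determinants, as required. The outgoing
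state is still (\ref{out}), and there are $N+2$ caustics. At the two double
caustics $E=0$, while $E'=F_j$ is a non-zero multiple of $C_j$, $j=1,2$. We place
arbitrary traceless lenses $\hat\Lambda_j$ there. They do not affect $E$, and
properties (a) and (b) hold.

The remaining orbits are described by the matrix solution $B$ with $B(0)=0$,
$B'(0)=1$. The Wronskian $E^TB'-E'^TB=1$ gives $B=-F_j^{-T}$ at the double
caustics, so $B'$ jumps there by $\hat\Lambda_jF_j^{-T}$. Behind the two lenses
\be
B\to B+EH,\qquad H=\sum_{j=1,2}F_j^{-1}\hat\Lambda_jF_j^{-T}.
\label{H}
\ee
The $j$-th term sweeps out the plane $\tr(F_j^TF_jH)=0$ in the three-dimensional
space of symmetric matrices. By (\ref{c1}) the two planes are different, so $H$ is
an arbitrary symmetric matrix. But two symplectic matrices with the same first
block column differ by a right factor
$\left(\begin{smallmatrix}1&H\\0&1\end{smallmatrix}\right)$ with $H$ symmetric,
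which is just the change (\ref{H}). Section 4 now gives the second result.

\medskip\noindent
{\em If (\ref{main}) holds with $N\ge2$, every $M\in Sp(4,\mathbb R)$ which maps
$(1,S_0)$ to $(A,S_1A)$ is the transfer matrix of a smooth wave in which this
bundle has $N+2$ caustics.}

\medskip\noindent
For every $q$, each symplectic $M$ is covered by some $S_0$ and $N$. In block
notation $M_{11}M_{12}^T$ is symmetric, so
$(M_{11}+iM_{12})(M_{11}+iM_{12})^\dagger=M_{11}M_{11}^T+M_{12}M_{12}^T$ is positive
definite. The polynomial $\det(M_{11}+h_0M_{12})$ is therefore not identically
zero. Hence $A$ is invertible for some $S_0=h_0$, and (\ref{main}) holds for all
large $N$ of the right parity.

Consider in particular the matrices
\be
M_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad b\in\mathbb R,\quad b\ne0,
\ee
all of which return the bundle at rest to its initial state. Behind a wave with
$M=M_b$, the bundle $S_0=h_0$ has $E=1+h_0(b+U-L)$. As $h_0$ increases through
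$-1/b$, a double caustic leaves the boundary through $U=L$. At all other values of
$h_0$ the count is locally constant, by the theorem quoted in section 4. Thus
\be
N(h_0<-1/b)=N(h_0>-1/b)+2 .
\label{shift}
\ee

It follows that the two extra caustics cannot be avoided in general. Let $N$ be
even and $\gamma_{N-2}<8\pi G\mu^2<\gamma_N$. Suppose that $M_b$ with $b<0$ is
produced with at most $N$ caustics of the bundle at rest. The bundle $h_0=2/|b|$
then has at most $N-2$ caustics, and $h_1=-2/|b|$. If this were possible for
arbitrarily large $|b|$, the limit of (\ref{weak}) would give
$8\pi G\mu^2\le\gamma_{N-2}$, contrary to assumption.

The case $b=L$ is of special interest, since $M_L$ is the transfer matrix of flat
space. By (\ref{geo}) every particle and light ray crossing such a wave leaves on
the continuation of the straight line on which it arrived. All four memory tensors
of \cite{HMOS} vanish, and we call the wave {\em invisible}. We apply the second
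result to the bundle $h_0=-2/L$, for which $A=-1$ and $h_1=2/L$. By (\ref{shift}),
the $N+2$ caustics of this bundle correspond to only $N$ caustics of the bundle at
rest.

In vacuum $f=1-2U/L$ has a single zero, so (\ref{main}) holds with $N=2$. Hence
{\em there are smooth, curved, invisible vacuum waves with exactly two caustics}.
No curved invisible wave has fewer, because $N$ is even and $N=0$ implies $W=0$.

For a boundary with constant gradient put $z=\omega L$, so that
$z^2=32\pi^3G\mu^2l^2$. In units with $\omega=1$ we have $\chi'=1$, and
(\ref{bound}) for the bundle $h_0=-2/L$ becomes
\be
z+\pi-2\arctan(z/2)<N\pi .
\ee
For $z>0$ the left-hand side is less than $\sqrt{z^2+\pi^2}$. To see this, subtract
it from the square root: the difference vanishes at $z=0$ and as $z\to\infty$, and
its derivative has the sign of $16-(\pi^2-8)z^2$. For even $N\ge2$, an invisible
domain boundary with $N$ caustics therefore
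\be
\mbox{exists if}\quad 32\pi G\mu^2l^2\le N^2-1,\qquad
\mbox{and does not exist if}\quad 32\pi G\mu^2l^2\ge N^2 .
\label{window}
\ee
The second statement is a consequence of (\ref{new}).

\sect{7.\ Discussion}
The rule (\ref{old}) is a property of waves with constant curvature. Once the
boundary may carry an arbitrary plane gravitational wave, the only integer that
remains is the number of caustics, and it imposes the sharp bound (\ref{spectrum}).
The matter enters the two general results only through $q(U)$. They apply unchanged
to the Goldstone fields of non-abelian symmetries and to plane electromagnetic
waves. They also answer the question raised in \cite{HMOS}: for any such source,
and in vacuum, the symplectic conditions are the only constraints on the memory.

The closest earlier constructions belong to optics. Balandin and Orlov \cite{BO}
proved that every uncoupled $4\times4$ beam transfer matrix is a finite product of
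drifts and thin quadrupole lenses. In the present language this concerns impulsive,
linearly polarized vacuum waves, and it includes the matrix $M_L$. A system of
ordinary lenses with the transfer matrix of free space is the paraxial cloak of
Choi and Howell \cite{CH}. The new elements here are the exact criterion
(\ref{main}) and the sharp caustic counts, together with the passage to coupled
matrices, prescribed matter and smooth curvature.

Some questions are left open. For $N=0$ the divergence of $\ell(x)$ in
(\ref{factor}) is not available, and we have not classified the memory of waves
without caustics. The threshold for invisibility is located only within the window
(\ref{window}). Finally, the smooth profiles come from a fixed-point argument, which
gives no useful bound on their curvature. Under a prescribed bound on $W$ the
spectrum of $\mu$ may be smaller than (\ref{spectrum}).

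\end{document}
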